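\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\z}{\mathrm{z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A theorem of Brix and Carlsen asserts that, for sofic shifts with effective groupoids, the pair $(\OO_\X\otimes\K, C(\X)\otimes c_0)$ is a complete invariant of flow equivalence, and that continuous orbit equivalence implies flow equivalence.
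We show by examples that both directions of the first assertion are false.
We give a short direct proof of the second assertion and extend it to all shift spaces.
We also prove a corrected form of the first assertion for all shift spaces without isolated points.
The proofs use no lifting to covers, no groupoid reconstruction theory and no ordered cohomology.
\end{abstract}

\title{$\mathrm{C^*}$-algebras, orbit equivalence and flow equivalence of shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics, sofic shifts, flow equivalence, groupoids, $\mathrm C^*$-algebras}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Cuntz and Krieger~\cite{CK} attached to an infinite irreducible shift of finite type $\X$ a $\mathrm{C^*}$-algebra $\OO_\X$ containing $C(\X)$.
They observed that the stabilized pair $(\OO_\X\otimes\K, C(\X)\otimes c_0)$ depends only on the flow equivalence class of the two-sided shift $\Lambda_\X$.
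Matsumoto and Matui~\cite{MM14} proved the converse, and showed along the way that Matsumoto's continuous orbit equivalence~\cite{Mat10} implies flow equivalence.
Carlsen, Eilers, Ortega and Restorff~\cite{CEOR} extended these results to all shifts of finite type.
They also raised the problem of determining the shift spaces for which the last implication holds.

For a general shift space, Carlsen~\cite{Ca08} defined an algebra $\OO_\X$, and Brix and Carlsen~\cite{BC} studied it through the \'etale groupoid $\G_\X$ of a cover of $\X$.
The theorem in their introduction (Theorem~8.11 and Corollary~8.12 of~\cite{BC}) makes three assertions about sofic shifts $\X$ and $\Y$ with effective groupoids:
\begin{enumerate}
\item[(A)] if $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent, then some $^*$-isomorphism $\OO_\X\otimes\K\to\OO_\Y\otimes\K$ maps $C(\X)\otimes c_0$ onto $C(\Y)\otimes c_0$;
\item[(B)] if such a $^*$-isomorphism exists, then $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent;
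\item[(C)] if $\X$ and $\Y$ are continuously orbit equivalent, then $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent.
\end{enumerate}

This theorem cannot be proved as stated, because \emph{both \textup{(A)} and \textup{(B)} are false}.
Assertion (C) is deduced in~\cite{BC} from their Theorem~8.11, so it needs a new proof.
Our aim is to give an elementary one, and to replace (A) and (B) by a correct statement with an equally elementary proof.

After the preliminaries, Section~\ref{sec:examples} gives the two counterexamples and locates the faulty steps in~\cite{BC}.
Section~\ref{sec:coe} proves (C), and Section~\ref{sec:flow} characterizes flow equivalence.
The characterization involves the closed linear span $\M_\X$ of the elements $s_\mu s_\nu^*$, which is all of $\OO_\X$ when $\X$ is of finite type.

\begin{theorem*}[Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:coe-general} and~\ref{thm:flow}]
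\leavevmode
\begin{enumerate}
\item Each of \textup{(A)} and \textup{(B)} fails for a pair of mixing sofic shifts with effective groupoids.
\item Assertion \textup{(C)} holds for all shift spaces.
\item Suppose $\X$ has no isolated points. Then $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent if and only if there are a compact set $Q\subseteq\Y\times\N$, whose indicator function $q$ is a full projection in $\OO_\Y\otimes\K$, and a $^*$-isomorphism $\Phi\colon\OO_\X\to q(\OO_\Y\otimes\K)q$ with
\[
\Phi(C(\X))=q(C(\Y)\otimes c_0),\qquad \Phi(\M_\X)=\overline{q(\M_\Y\otimes\K)q}.
\]
\end{enumerate}
\end{theorem*}

Part (3) covers all sofic shifts with effective groupoids (Remark~\ref{rem:sofic}).

The main difficulty in (C) is to show that a continuous orbit equivalence respects the direction of time.
In~\cite{MM14,MM16,CEOR} this is checked on periodic orbits and then converted into positivity in ordered cohomology.
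To apply this method, \cite{BC} first lifts the orbit equivalence to covers of finite type.
We observe instead that the cocycle measures lengths of common prefixes, which gives positivity at every nonisolated point at once (Lemma~\ref{lem:positive}).
Our map between suspensions is modelled on~\cite[Proposition~3.2]{CEOR}.
We straighten it by averaging along orbits, a classical device (cf.~\cite{Fuller}).

In place of $\G_\X$ we use Thomsen's semi-\'etale groupoid~\cite{Th}.
The reduction to elementary moves in Section~\ref{sec:flow} follows the proofs by Matsumoto~\cite{Mat00} and Carlsen~\cite{CaNotes} that $\OO_\X\otimes\K$ alone is an invariant of flow equivalence; that result is not affected by our examples.
The invariant in Theorem~\ref{thm:B} is in the spirit of those for gap shifts in~\cite{Jo,Ras}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$.
The compact operators on $\ell^2(\N)$ are denoted $\K$, with matrix units $e_{ij}$ and diagonal $c_0$.

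\subsection{Symbolic dynamics}
A \emph{shift space} $\X$ is a closed set of right-infinite sequences over a finite alphabet with $\sigma(\X)=\X$, where $\sigma$ is the shift.
It is the set of right halves of a unique two-sided shift space $\Lambda_\X$.
The empty word is $\varepsilon$, and $Z(\mu)$ is the set of points beginning with the word $\mu$.
A point is \emph{aperiodic} if its forward orbit is infinite; all but countably many points are aperiodic.
For $d\colon\X\to\Z$ we put $d^{(n)}=\sum_{i=0}^{n-1}d\circ\sigma^i$.

A homeomorphism $h\colon\X\to\Y$ is a \emph{continuous orbit equivalence} if there are continuous $k,l\colon\X\to\N$ with $\sigma^{l(x)}h(x)=\sigma^{k(x)}h(\sigma x)$ for all $x$, and likewise for $h^{-1}$.
The \emph{suspension} $S\Lambda_\X$ is the quotient of $\Lambda_\X\times\mathbb R$ in which $[\sigma\x,t]=[\x,t+1]$.
A \emph{flow equivalence} is a homeomorphism of suspensions that maps flow lines onto flow lines and preserves their orientation.

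Suppose that some letters of a shift space $\W$ are designated as \emph{markers}, and that every sufficiently long admissible word contains one.
Let $U\subseteq\W$ be the clopen set of points beginning with a marker.
Cutting before each marker divides a point of $U$ into \emph{blocks}.
Reading blocks as letters identifies $U$ with a shift space, which we say is \emph{induced} from $\W$.

\begin{proposition}[Parry--Sullivan, Nasu]\label{prop:moves}
If $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent, then $\X$ and $\Y$ are joined by a finite chain of shift spaces in which, of any two neighbours, one is induced from the other, up to renaming letters.
\end{proposition}

\begin{proof}
Flow equivalence is generated by conjugacies and symbol expansions $a\mapsto aa'$, where $a'$ is a new letter (\cite{PS}; see~\cite[Theorem~1.4.1]{CaNotes}).
A shift is induced from its expansion by marking the old letters.
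By~\cite{Nasu}, every conjugacy is a composition of bipartite codes.
In such a code the letters of the two shifts are written as pairs $cd$ and $dc$, with $c$ and $d$ from disjoint alphabets, and $(c_id_i)_i$ corresponds to $(d_ic_{i+1})_i$.
Both shifts are then induced from the shift of sequences $\cdots c_id_ic_{i+1}\cdots$.
\end{proof}

\subsection{The groupoid $\Gamma_\X$}
Let
\[
\Gamma_\X=\{(x,k-l,x')\in\X\times\Z\times\X \mid k,l\in\N,\ \sigma^kx=\sigma^lx'\},
\]
with product $(x,m,x')(x',n,x'')=(x,m+n,x'')$.
The range $r$ and source $s$ of an arrow are its first and last coordinates.
The sets
\[
Z(\mu,\nu)=\{(\mu z,|\mu|-|\nu|,\nu z)\mid \mu z,\nu z\in\X\}
\]
form a basis of compact open sets for a Hausdorff groupoid topology, which need not be \'etale.
Any two of them are nested or disjoint.

An arrow has \emph{lag at most $L$} if we can choose $k,l\leq L$.
These arrows form a compact open set, on which the topology is that of $\X\times\Z\times\X$.
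Hence a map from a compact space to $\Gamma_\X$ is continuous exactly when its three coordinates are continuous and its values have bounded lag.

Any maps $f\colon\X\to\Y$ and $d\colon\X\to\Z$ with $(f(x),d(x),f(\sigma x))\in\Gamma_\Y$ for all $x$ determine a homomorphism $F\colon\Gamma_\X\to\Gamma_\Y$ by
\[
F(x,k-l,x')=\big(f(x),\,d^{(k)}(x)-d^{(l)}(x'),\,f(x')\big).
\]
Every homomorphism has this form, and we write $F=(f,d)$.
It is continuous exactly when $f$ and $d$ are continuous and, for some $K\geq\max|d|$,
\begin{equation}\label{eq:step}
\sigma^{K+d(x)}f(x)=\sigma^Kf(\sigma x),\qquad x\in\X.
\end{equation}
Thus $h$ is a continuous orbit equivalence exactly when $h$ and $h^{-1}$ both extend to continuous homomorphisms.

Equation~\eqref{eq:step} persists when $K$ is increased.
So if all the sums $d^{(n)}$ are at least $-C$ along the forward orbit of $x$, and $K'=K+C$, then iteration gives
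\begin{equation}\label{eq:iterate}
\sigma^{K'+d^{(n)}(x)}f(x)=\sigma^{K'}f(\sigma^nx),\qquad n\in\N.
\end{equation}

\subsection{$\mathrm{C^*}$-algebras of shift spaces}
For a groupoid $\Gamma$, let $B(\Gamma)$ be the $\mathrm{C^*}$-algebra of all functions on $\Gamma$ that act boundedly on $\ell^2(\Gamma)$ by left convolution.
It does not depend on any topology, and its norm dominates the supremum norm.
For a set $Q$ of units we have $1_QB(\Gamma)1_Q=B(\Gamma|_Q)$, where $\Gamma|_Q=r^{-1}(Q)\cap s^{-1}(Q)$.

By~\cite[Theorem~4.18]{Th}, $\OO_\X$ is the $\mathrm{C^*}$-subalgebra of $B(\Gamma_\X)$ generated by the elements $s_\mu=1_{Z(\mu,\varepsilon)}$.
The \emph{diagonal} $\D_\X$ is generated by the indicator functions $s_\nu s_\mu^*s_\mu s_\nu^*$ of the closed sets
\[
C(\mu,\nu)=\{\nu z\in\X\mid\mu z\in\X\},
\]
and it contains $C(\X)$. We put
\[
\M_\X=\overline{\operatorname{span}}\{s_\mu s_\nu^*\}.
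\]
Since $s_\mu s_\nu^*=1_{Z(\mu,\nu)}$, this is the closure of the locally constant, compactly supported functions on $\Gamma_\X$.
In particular, $\M_\X\subseteq C_0(\Gamma_\X)$.

The identity $s_a^*s_{a\mu}s_\nu^*=s_\mu s_\nu^*1_{C(a\mu,\nu)}$ shows that the closed span of $\M_\X\D_\X$ is invariant under left multiplication by $s_a^*$, as well as by $s_a$, for each letter $a$. Hence
\begin{equation}\label{eq:span}
\OO_\X=\overline{\operatorname{span}}\,\M_\X\D_\X.
\end{equation}
If $\X$ is of finite type, then the sets $C(\mu,\nu)$ are clopen, so $\D_\X=C(\X)$ and $\M_\X=\OO_\X$.

The cover used in~\cite{BC} is the spectrum of $\D_\X$, in which the evaluations at points of $\X$ are dense.
Its groupoid $\G_\X$ is effective exactly when aperiodic points are dense in the cover.
We need this only to compare hypotheses.

\begin{remark}\label{rem:sofic}
A sofic shift $\X$ with effective groupoid has no isolated points.
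Indeed, if $x$ is isolated, then $C(x_{[0,n)},\varepsilon)=\{\sigma^nx\}$ for all large $n$.
A sofic shift has only finitely many follower sets $C(\mu,\varepsilon)$, so one of them consists of a single periodic point.
That point is isolated in the cover.
\end{remark}

\section{Two counterexamples}\label{sec:examples}

For shifts of finite type, $C(\X)$ is the whole diagonal.
Both of our examples exploit the difference between these two algebras near a fixed point.

\subsection{Recovering the diagonal}
Call a letter $\star$ a \emph{reset} for $\X$ if $Z(\star)$ is uncountable and $\mu z\in\X$ for every admissible word $\mu$ and every $z\in Z(\star)$.
The second part of the next lemma is a special case of~\cite[Lemma~3.1]{BC}.

\begin{lemma}\label{lem:reset}
If $\X$ has a reset, then $\G_\X$ is effective and the commutant of $C(\X)$ in $\OO_\X$ is $\D_\X$.
\end{lemma}

\begin{proof}
Fix an aperiodic point $z\in Z(\star)$.
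For $x\in\X$ and a word $\mu$, we have $\mu x_{[0,n)}z\in\X$ exactly when $\mu x_{[0,n)}$ is admissible.
For large $n$ this is equivalent to $\mu x\in\X$. It follows that
\begin{equation}\label{eq:reset}
g(x_{[0,n)}z)\longrightarrow g(x),\qquad g\in\D_\X,\ x\in\X.
\end{equation}
So aperiodic points are dense in the cover.

Suppose $b\in\OO_\X$ commutes with $C(\X)$.
Then $b$ vanishes on arrows whose range and source differ.
Given $\gamma=(\mu x,|\mu|-|\nu|,\nu x)$ with $|\mu|\neq|\nu|$, form $\gamma_n$ by replacing $x$ with $x_{[0,n)}z$.
As $z$ is aperiodic, $b(\gamma_n)=0$.
By~\eqref{eq:span} and~\eqref{eq:reset}, $b(\gamma)=\lim b(\gamma_n)=0$.
Thus $b$ equals its restriction to the unit space, which lies in $\D_\X$ by~\eqref{eq:span}.
\end{proof}

\subsection{Conjugate shifts with nonisomorphic pairs}

\begin{theorem}\label{thm:A}
There are mixing sofic shifts $\X$ and $\Y$ with effective groupoids such that $\Lambda_\X$ and $\Lambda_\Y$ are conjugate, but no $^*$-isomorphism $\OO_\X\otimes\K\to\OO_\Y\otimes\K$ maps $C(\X)\otimes c_0$ onto $C(\Y)\otimes c_0$.
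\end{theorem}

\begin{proof}
Let $\X$ be the shift over $\{0,1,2,3,\star\}$ with forbidden words
\[
i0^nj,\qquad n\in\N,\quad i,j\in\{1,2,3\},\quad i\neq j.
\]
It is sofic and mixing.
Obtain $\Lambda_\Y$ from $\Lambda_\X$ by renaming as $\bar0$ each $0$ that immediately follows $1$ or $2$.
This is a conjugacy, and $\star$ is a reset for both $\X$ and $\Y$.

For a point $x$ of either shift, let $m(x)$ be the number of characters of the diagonal that extend evaluation at $x$ on the continuous functions.
By Lemma~\ref{lem:reset}, the commutant of $C(\X)\otimes c_0$ in $\OO_\X\otimes\K$ is $\D_\X\otimes c_0$, and similarly for $\Y$.
So the set of values of $m$ is an invariant of the stabilized pair.
We show that $m$ takes the value $3$ on $\Y$ but not on $\X$.

The characters counted by $m(x)$ are the limits of evaluations along sequences converging to $x$.
Let $t(x)$ be the first letter of $x$ in $\{1,2,3,\star\}$, with $t(x)=\star$ if there is none.
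In both shifts, whether a given word may precede $x$ depends only on $x_0$ and $t(x)$.
If $x$ does not end in $0^\infty$, then each function $t\circ\sigma^k$ is constant near $x$, so $m(x)=1$.

Now let $x=w0^\infty$, and consider points $wz_k$ with $z_k\to0^\infty$.
For large $k$, the value of a given $1_{C(\mu,\nu)}$ at $wz_k$ depends only on $t(z_k)$.
Conversely, $t(z_k)$ is determined by which of the words $10,20,30$ (in $\Y$, the words $1\bar0,2\bar0,30$) may precede $z_k$.
This information is recorded by functions $1_{C(\mu,w)}$ in the diagonal. Therefore
\[
m(w0^\infty)=\big|\{j\in\{1,2,3,\star\}\mid w0^nj\text{ is admissible for all large }n\}\big|.
\]
In $\X$, this number is $2$ if the last nonzero letter of $w$ is $1$, $2$ or $3$, and it is $4$ otherwise.
In $\Y$, the word $\bar00^nj$ is admissible exactly for $j=1,2,\star$, so $m(\bar00^\infty)=3$.
\end{proof}

\begin{remark}
This example also contradicts~\cite[Theorems~7.5 and~8.9]{BC}.
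The proof of the former starts from a one-sided code $\varphi$ induced by a two-sided conjugacy, and asserts that a map of the form $(x,n)\mapsto(\varphi(x),\omega(x,n))$ is a homeomorphism.
That would force $\varphi$ to be open.
Here the code $\Y\to\X$ that erases bars is not open: the image of $Z(\bar0)$ contains $0^\infty$ but none of the points $0^n3\star^\infty$.
\end{remark}

\subsection{Isomorphic pairs without flow equivalence}

\begin{theorem}\label{thm:B}
There are mixing sofic shifts $\X$ and $\Y$ with effective groupoids and a $^*$-isomorphism $\Phi\colon\OO_\X\to\OO_\Y$ with $\Phi(C(\X))=C(\Y)$, such that $\Lambda_\X$ and $\Lambda_\Y$ are not flow equivalent.
\end{theorem}

Tensoring $\Phi$ with the identity on $\K$ gives a counterexample to (B).

\begin{proof}
For $S\subseteq\Z/6\Z$, let $\X_S$ be the shift over $\{0,1,\star\}$ in which $10^n1$ is forbidden whenever $n\bmod6\notin S$.
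It is sofic and mixing, and $\star$ is a reset. Put
\[
\X=\X_{\{0,1\}},\qquad\Y=\X_{\{0,2\}}.
\]

\emph{The isomorphism.}
Let $\tau$ be the involution of $\N$ that exchanges $6k+1$ and $6k+2$ for each $k$.
Define $h\colon\X\to\Y$ by replacing each maximal run $0^n$ that is followed by $1$, including an initial run, with $0^{\tau(n)}$.
The same rule defines $h^{-1}$, and both maps are continuous because $|\tau(n)-n|\leq1$.

Put $d(x)=\tau(n)-\tau(n-1)$ if $x$ begins with $0^n1$ for some $n\geq1$, and $d(x)=1$ otherwise.
Then $F=(h,d)$ is a homomorphism $\Gamma_\X\to\Gamma_\Y$, though not a continuous one.
It sends $(0^n1z,n,1z)$ to $(0^{\tau(n)}1h(z),\tau(n),1h(z))$.
When $x$ does not begin with $0^n1$ for any $n\geq1$, it sends $(x,1,\sigma x)$ to $(h(x),1,\sigma h(x))$.
These arrows generate $\Gamma_\X$, so the same rule defines an inverse of $F$.
We obtain a $^*$-isomorphism $\Phi\colon B(\Gamma_\X)\to B(\Gamma_\Y)$, $\Phi(b)=b\circ F^{-1}$, which maps $C(\X)$ onto $C(\Y)$.

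In either shift $\X_S$, let $p_i$ be the indicator function of the points that begin with $0^n1$ for some $n\equiv i\pmod6$. Then
\[
1-1_{C(10^k,\varepsilon)}=\sum_{j\,:\,j+k\notin S}p_j.
\]
No nonzero translation preserves $S$, so the product of these projections over all $k\in\{0,\dots,5\}$ with $i+k\notin S$ is $p_i$.
Thus $p_i$ lies in the diagonal.
From the definition of $F$ we read off
\[
\Phi(s_1)=s_1,\qquad\Phi(s_\star)=s_\star,\qquad
\Phi(s_0)=s_0^2(p_0+p_1)+s_0^*p_2+s_0(1-p_0-p_1-p_2).
\]
The same formulas hold for $\Phi^{-1}$, so $\Phi(\OO_\X)=\OO_\Y$.

\emph{A flow invariant.}
Say that a shift space has property (P) if there are a left-infinite sequence $u$, a nonempty word $w$ and a right-infinite sequence $v$ such that, for all large $n$,
\[
uw^nv\text{ belongs to the two-sided shift}\iff n\equiv0\text{ or }1\pmod6.
\]
If a shift induced from $\W$ has (P), then spelling out the blocks shows that $\W$ has (P).
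Conversely, suppose $u,w,v$ witness (P) for $\W$.
Then $w$ contains a marker, so $w=w'w''$ with $w''$ beginning with a marker. Now
\[
uw^{n+6}v=(uw')(w''w')^n(w''w^5v),
\]
and the three bracketed sequences are concatenations of blocks.
So the induced shift has (P).
By Proposition~\ref{prop:moves}, (P) is invariant under flow equivalence.

The shift $\X$ has (P), with $u=\cdots{\star}{\star}1$, $w=0$ and $v=1{\star}{\star}\cdots$.
Suppose $u,w,v$ witness (P) for $\Y$.
If $w$ contains a nonzero letter, then the same words $10^k1$ occur in $uw^nv$ for all $n\geq2$, which contradicts (P).
So $w=0^a$.
Since membership depends on $n$, the word $w^n$ lies in a run of $an+b$ zeros between two $1$s, for a fixed $b$.
Membership is then equivalent to $an+b\equiv0$ or $2\pmod6$.
This holds for $n\equiv0$ and $n\equiv1$, so $a$ is even.
But then it also holds for $n\equiv3$, a contradiction.
\end{proof}

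\begin{remark}
By Theorem~\ref{thm:coe} below, these two shifts are not continuously orbit equivalent, so~\cite[Theorem~6.10 and Corollary~6.11]{BC} fail as well.
The proof there uses the claim that a continuous integer-valued function on the cover descends to $\X$ once it is constant on the fibres over aperiodic points.
The function $d$ above is a counterexample.
It lies in $\D_\X$ and is continuous at every point of $\X$ except $0^\infty$.
\end{remark}

\section{Continuous orbit equivalence}\label{sec:coe}

For shifts of finite type, continuous orbit equivalence implies flow equivalence by~\cite{MM14,CEOR}.
In this section we prove the implication for shifts without isolated points (Theorem~\ref{thm:coe}), which gives (C).
We then remove that hypothesis (Theorem~\ref{thm:coe-general}).
No operator algebras are involved.

\subsection{Positivity}

\begin{lemma}\label{lem:uniform}
Let $d\colon\X\to\Z$ be continuous and let $\X_0\subseteq\X$ be closed with $\sigma(\X_0)\subseteq\X_0$.
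If for each $x\in\X_0$ there is $n$ with $d^{(n)}(x)\geq1$, then $d^{(n)}\to\infty$ uniformly on $\X_0$.
\end{lemma}

\begin{proof}
By compactness we can always choose $n\leq n_0$, for a fixed $n_0$.
Cutting an orbit segment into such pieces and a remainder shorter than $n_0$ gives $d^{(n)}\geq\lfloor n/n_0\rfloor-n_0\max|d|$ on $\X_0$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $(f,d)\colon\Gamma_\X\to\Gamma_\Y$ be a continuous homomorphism with $f$ locally injective, and let $\X_0$ be the set of nonisolated points of $\X$.
Then $d^{(n)}\to\infty$ uniformly on $\X_0$.
If $\X=\Y$ and $f$ is the identity, then $d=1$ on $\X_0$.
\end{lemma}

\begin{proof}
Let $|x\wedge x'|$ be the length of the longest common prefix of $x$ and $x'$, and put $\lambda(x,x')=|f(x)\wedge f(x')|$.
Take $K$ as in~\eqref{eq:step}.
Choose $\ell$ so that, on each cylinder of length $\ell$, the map $f$ is injective and both $d$ and the first $2K$ letters of $f$ are constant.
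Then~\eqref{eq:step} gives
\begin{equation}\label{eq:prefix}
\lambda(x,x')=d(x)+\lambda(\sigma x,\sigma x')\qquad\text{whenever }\ell<|x\wedge x'|<\infty.
\end{equation}
This proves the last assertion.

The pairs with $|x\wedge x'|=\ell$ form a compact set on which $\lambda$ is finite and locally constant, hence at most some $C$.
If $|x\wedge x'|=n+\ell$, then $n$ applications of~\eqref{eq:prefix} give
\[
\lambda(x,x')\leq d^{(n)}(x)+C.
\]
For $x\in\X_0$, let $x'\to x$ with $x'\neq x$.
The left side tends to infinity, so $\sup_nd^{(n)}(x)=\infty$.
The set $\X_0$ is closed, and $\sigma(\X_0)\subseteq\X_0$ because $\sigma$ is locally injective.
Now apply Lemma~\ref{lem:uniform}.
\end{proof}

\subsection{Constructing a flow equivalence}

\begin{proposition}\label{prop:suspension}
Let $F=(f,d)\colon\Gamma_\X\to\Gamma_\Y$ be a continuous homomorphism such that $d^{(n)}\to\infty$ uniformly. Suppose that
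\begin{enumerate}
\item[(a)] for every $R$ there is $L$ such that, for all $x,x'\in\X$, each arrow $(f(x),m,f(x'))$ of lag at most $R$ is the image of an arrow $(x,n,x')$ of lag at most $L$;
\item[(b)] there is $R$ such that each point of $\Y$ is joined to a point of $f(\X)$ by an arrow of lag at most $R$.
\end{enumerate}
Then $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent.
\end{proposition}

\begin{proof}
For a two-sided sequence $\x$, write $\x^i=\x_{[i,\infty)}$.
Define $D\colon\Lambda_\X\times\Z\to\Z$ by $D(\x,0)=0$ and $D(\x,i+1)=D(\x,i)+d(\x^i)$.
Then $D(\x,i)\to\pm\infty$ as $i\to\pm\infty$.

The sums $d^{(n)}$ are uniformly bounded below, so~\eqref{eq:iterate} holds with a single $K'$.
Hence there is a unique $\phi(\x)\in\Lambda_\Y$ with
\begin{equation}\label{eq:phi}
\phi(\x)^{K'+D(\x,i)}=\sigma^{K'}f(\x^i),\qquad i\in\Z,
\end{equation}
and $\phi$ is continuous.
Choose $N\geq1$ with $d^{(N)}\geq1$, and put
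\[
\theta(\x,t)=\frac1N\int_t^{t+N}D(\x,\lfloor u\rfloor)\,du.
\]
This function is continuous, and it is piecewise linear in $t$ with slopes $d^{(N)}(\x^{\lfloor t\rfloor})/N\geq1/N$.
The identity $D(\x,n+i)=D(\x,n)+D(\sigma^n\x,i)$ gives
\[
\phi(\sigma^n\x)=\sigma^{D(\x,n)}\phi(\x),\qquad\theta(\x,t+n)=D(\x,n)+\theta(\sigma^n\x,t).
\]
So $\psi[\x,t]=[\phi(\x),\theta(\x,t)]$ defines a continuous map $S\Lambda_\X\to S\Lambda_\Y$ that takes each flow line onto a flow line and preserves orientation.
The suspensions are compact and Hausdorff, so it remains to show that $\psi$ is bijective.

\emph{Surjectivity.}
The image is closed and flow invariant, so it is $S\Lambda_{\Y'}$ for a shift space $\Y'\subseteq\Y$.
By~\eqref{eq:phi}, $\Y'$ contains $\sigma^{K'}f(\X)$.
By (b), it contains $\sigma^{R+K'}(\Y)=\Y$.

\emph{Injectivity.}
Suppose $\psi[\x,t]=\psi[\z,u]$.
Then $\phi(\x)=\sigma^m\phi(\z)$ and $\theta(\x,t)+m=\theta(\z,u)$ for some $m\in\Z$.
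Given $i$, choose $j$ such that
\[
e:=D(\z,j)-D(\x,i)-m\in[0,K'].
\]
This is possible because $D(\z,\cdot)$ runs from $-\infty$ to $\infty$ in steps of size at most $K'$.
By~\eqref{eq:phi}, $\sigma^{K'+e}f(\x^i)=\sigma^{K'}f(\z^j)$.
By (a) there are $k,l\leq L$, with $L$ independent of $i$, such that $\x^{i+k}=\z^{j+l}$ and $e=d^{(k)}(\x^i)-d^{(l)}(\z^j)$.
The last equation says that $D(\z,j+l)=D(\x,i+k)+m$.
With $n=j+l-i-k$ we therefore have
\[
\x^p=\z^{p+n}\quad\text{and}\quad D(\z,p+n)=D(\x,p)+m\qquad\text{for all }p\geq i+L.
\]
For $i\leq-L$, taking $p=0$ gives $D(\z,n)=m$.
Only finitely many $n$ satisfy this equation, so one of them occurs for arbitrarily negative $i$.
For that $n$ we get $\x=\sigma^n\z$ and
\[
\theta(\z,t+n)=m+\theta(\x,t)=\theta(\z,u).
\]
Hence $u=t+n$ and $[\x,t]=[\z,u]$.
\end{proof}

\begin{theorem}\label{thm:coe}
If $\X$ and $\Y$ are continuously orbit equivalent and have no isolated points, then $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent.
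In particular, \textup{(C)} holds.
\end{theorem}

\begin{proof}
Extend the orbit equivalence and its inverse to continuous homomorphisms $F=(h,d)$ and $G$.
By Lemma~\ref{lem:positive}, $d^{(n)}\to\infty$ uniformly, and $FG$ and $GF$ are identities.
Condition (a) holds because $G$ maps compact sets to compact sets, and (b) holds because $h$ is onto.
So Proposition~\ref{prop:suspension} applies.
Assertion (C) follows by Remark~\ref{rem:sofic}.
\end{proof}

\subsection{Isolated points}
The next result is not used elsewhere in the paper.
Its first assertion answers a question left open in~\cite[Section~3]{CEOR} and~\cite[Section~6]{BC}.

\begin{theorem}\label{thm:coe-general}
Let $h\colon\X\to\Y$ be a continuous orbit equivalence between arbitrary shift spaces.
Then $x$ is aperiodic if and only if $h(x)$ is, and $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent.
\end{theorem}

\begin{proof}
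Take $F=(h,d)$ and $G$ as before.
By Lemma~\ref{lem:positive} there is $N\geq1$ such that the clopen set
\[
E=\{x\in\X\mid d^{(N)}(x)\leq0\ \text{ or }\ GF(x,1,\sigma x)\neq(x,1,\sigma x)\}
\]
consists of isolated points. It is therefore finite.

Let $x$ be aperiodic.
To see that $h(x)$ is aperiodic, we may replace $x$ by an iterate and assume that its forward orbit avoids $E$.
The sums $d^{(n)}$ are then bounded below along this orbit.
By~\eqref{eq:iterate}, the forward orbit of $h(x)$ contains all the points $\sigma^{K'}h(\sigma^nx)$.
There are infinitely many of them, since $\sigma^{K'}\circ h$ is finite-to-one.
The converse follows by symmetry.

Now let $x$ be periodic with least period $p$, and let $p'$ be the least eventual period of $h(x)$.
The isotropy groups at these points are generated by $(x,p,x)$ and $(h(x),p',h(x))$, so $d^{(p)}(x)$ is a multiple of $p'$.
If the cycle of $x$ avoids $E$, then $d^{(p)}(x)>0$ and $GF$ fixes $(x,p,x)$, which forces $d^{(p)}(x)=p'$.
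On each of the finitely many cycles that meet $E$, add a multiple of $p'$ to $d$ at one point of $E$ so that $d^{(p)}(x)=p'$.
Since these points are isolated, the modified $F=(h,d)$ is still a continuous homomorphism.

Now $F$ is bijective on every isotropy group, and $h$ maps groupoid orbits onto groupoid orbits, so $F$ is bijective.
By Lemma~\ref{lem:positive} applied to $FG$, we have $F^{-1}(y,1,\sigma y)=G(y,1,\sigma y)$ outside a finite set of isolated points.
Hence $F^{-1}$ is continuous, and (a) and (b) hold.
Every forward orbit either eventually avoids $E$ or enters a cycle, so $d^{(n)}\to\infty$ pointwise.
Lemma~\ref{lem:uniform} makes this uniform, and Proposition~\ref{prop:suspension} applies.
\end{proof}

\section{Flow equivalence}\label{sec:flow}

The examples of Section~\ref{sec:examples} suggest two changes to the finite type characterization in~\cite{MM14}.
One-sided codes need not be open, so we allow corners given by closed sets.
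The pair $(\OO_\X,C(\X))$ does not determine the topology of $\Gamma_\X$, so we also keep track of $\M_\X$.

Let $\R=\N\times\N$ be the full equivalence relation and put $\bar\Gamma_\Y=\Gamma_\Y\times\R$.
We regard $\OO_\Y\otimes\K$ as a subalgebra of $B(\bar\Gamma_\Y)$.
Then $C(\Y)\otimes c_0=C_0(\Y\times\N)$, and $\M_\Y\otimes\K$ denotes the closure of the locally constant, compactly supported functions on $\bar\Gamma_\Y$.

Write $\X\preceq\Y$ if there are a compact set $Q\subseteq\Y\times\N$ and an isomorphism of topological groupoids $\Psi\colon\Gamma_\X\to\bar\Gamma_\Y|_Q$ such that $1_Q$ is a full projection in $\OO_\Y\otimes\K$ and $b\mapsto b\circ\Psi^{-1}$ maps $\OO_\X$ onto $1_Q(\OO_\Y\otimes\K)1_Q$.
This relation is transitive.
Indeed, one composes $\Psi$ with $\Psi'\times\mathrm{id}_\R$, identifies $\R\times\R$ with $\R$, and uses that a full corner of a full corner is full.

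\begin{lemma}\label{lem:induce}
If $\X$ is induced from $\W$, then $\X\preceq\W$ and $\W\preceq\X$.
\end{lemma}

\begin{proof}
Let $U\subseteq\W$ be the set of points beginning with a marker.
Spelling out blocks identifies $\Gamma_\X$ with the clopen subgroupoid $\Gamma_\W|_U$.
Hence $\M_\X=1_U\M_\W1_U$, and $\OO_\X\subseteq1_U\OO_\W1_U$.

By~\eqref{eq:span}, the reverse inclusion follows once each $1_{U\cap C(\mu,\nu)}$ lies in $\OO_\X$.
Every point of $\W$ can be extended to the left until a marker appears.
So $C(\mu,\nu)$ is a finite union of sets $C(\alpha\mu,\nu)$ with $\alpha$ beginning with a marker.
The indicator function of $U\cap C(\alpha\mu,\nu)$ is $b^*b$ for $b=s_{\alpha\mu}s_\nu^*1_U\in\M_\X$.
Thus $\OO_\X=1_U\OO_\W1_U$.

List the admissible words without markers as $\mu_0=\varepsilon,\mu_1,\dots,\mu_k$.
Each point of $\W$ is uniquely of the form $\mu_iu$ with $u\in U$, so $\sum_is_{\mu_i}1_Us_{\mu_i}^*=1$.
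Hence $1_U$ is full and $\X\preceq\W$.

Next put
\[
Q=\{(u,i)\mid u\in U,\ \mu_iu\in\W\},\qquad V=\sum_i1_Us_{\mu_i}^*\otimes e_{i0}.
\]
The set $Q$ is compact, $V^*V=1\otimes e_{00}$ and $VV^*=1_Q$.
So $1_Q$ lies in $1_U\OO_\W1_U\otimes\K=\OO_\X\otimes\K$, where it is full because $Q\supseteq U\times\{0\}$.
The map $b\mapsto V(b\otimes e_{00})V^*$ takes $\OO_\W$ onto $1_Q(\OO_\X\otimes\K)1_Q$.
It is induced by the isomorphism of topological groupoids
\[
(\mu_iu,n,\mu_ju')\longmapsto\big((u,\,n-|\mu_i|+|\mu_j|,\,u'),(i,j)\big)
\]
from $\Gamma_\W$ onto $(\Gamma_\W|_U\times\R)|_Q$. Thus $\W\preceq\X$.
\end{proof}

Call $Q\subseteq\Y\times\N$ \emph{cobounded} if some compact set of arrows in $\bar\Gamma_\Y$ joins each point of $\Y\times\{0\}$ to a point of $Q$.

\begin{theorem}\label{thm:flow}
Let $\X$ and $\Y$ be shift spaces, and suppose $\X$ has no isolated points. The following are equivalent:
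\begin{enumerate}
\item[(i)] $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent;
\item[(ii)] $\Gamma_\X$ is isomorphic, as a topological groupoid, to $\bar\Gamma_\Y|_Q$ for some compact cobounded set $Q\subseteq\Y\times\N$;
\item[(iii)] there are a compact set $Q\subseteq\Y\times\N$ such that $q=1_Q$ is a full projection in $\OO_\Y\otimes\K$, and a $^*$-isomorphism $\Phi\colon\OO_\X\to q(\OO_\Y\otimes\K)q$ with
\[
\Phi(C(\X))=q(C(\Y)\otimes c_0),\qquad\Phi(\M_\X)=\overline{q(\M_\Y\otimes\K)q}.
\]
\end{enumerate}
The last equality in \textup{(iii)} may be weakened to the inclusion $\subseteq$.
\end{theorem}

\begin{proof}
(i) $\implies$ (iii):
Proposition~\ref{prop:moves} and Lemma~\ref{lem:induce} give $\X\preceq\Y$.
The resulting $\Phi$ maps $C(\X)$ onto $C(Q)=q(C(\Y)\otimes c_0)$.
The second equality holds because the compact open subsets of the closed subgroupoid $\bar\Gamma_\Y|_Q$ are exactly its intersections with compact open subsets of $\bar\Gamma_\Y$.

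(iii) $\implies$ (ii):
We use only the inclusion.
Put $H=\bar\Gamma_\Y|_Q$, and let $h\colon\X\to Q$ be the homeomorphism with $\Phi(g)=g\circ h^{-1}$ for $g\in C(\X)$.
For each letter $a$, the function $v_a=\Phi(s_a)$ lies in $C_0(H)$.
The relation $s_ag=(g\circ\sigma)s_a$ shows that $v_a$ vanishes except on arrows with range $h(x)$ and source $h(\sigma x)$ for some $x$.
The relation $s_as_a^*=1_{Z(a)}$ gives
\begin{equation}\label{eq:mass}
\sum_{r(\gamma)=h(x)}|v_a(\gamma)|^2=1_{Z(a)}(x).
\end{equation}
So $r$ maps the compact set $B_a=\{\gamma\mid|v_a(\gamma)|=1\}$ injectively into $h(Z(a))$.

If $x\in Z(a)$ and $h(x)$ has trivial isotropy, then only one term in~\eqref{eq:mass} is nonzero, so $h(x)\in r(B_a)$.
This covers all but countably many $x\in Z(a)$, and hence a dense set, since $\X$ has no isolated points.
Therefore $r\colon B_a\to h(Z(a))$ is a homeomorphism, and $v_a$ vanishes off $B_a$ by~\eqref{eq:mass}.
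Sending $(x,1,\sigma x)$ to the arrow of $B_{x_0}$ with range $h(x)$ defines a continuous homomorphism $\Psi\colon\Gamma_\X\to H$.

Let $(f,d)$ be the composition of $\Psi$ with the projection to $\Gamma_\Y$.
As $h$ is injective and $\N$ is discrete, $f$ is locally injective.
By Lemma~\ref{lem:positive}, $d$ has positive sum over every cycle.
So $\Psi$ is injective on isotropy groups as well as on units, and hence injective.

Let $B\subseteq H$ be compact.
Some element of $q(\OO_\Y\otimes\K)q$ equals $1$ on $B$.
It is at distance less than $1$ from a $^*$-polynomial in the $v_a$, and this polynomial vanishes off $\Psi(B')$ for some compact $B'\subseteq\Gamma_\X$.
Hence $B\subseteq\Psi(B')$.
Thus $\Psi$ is surjective and proper, so it is a homeomorphism.

Finally, since $q$ is full, $1\otimes e_{00}$ is at distance less than $1$ from a finite sum $\sum_jb_jqc_j$ with each $b_j$ compactly supported.
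This sum is nonzero at every unit $(y,0)$.
So the supports of the $b_j$ join every such unit to $Q$.

(ii) $\implies$ (i):
Compose the isomorphism with the projection to $\Gamma_\Y$ to get $F=(f,d)$.
Again $f$ is locally injective, so $d^{(n)}\to\infty$ uniformly by Lemma~\ref{lem:positive}.
The arrows of $\bar\Gamma_\Y|_Q$ whose $\Gamma_\Y$-component has lag at most $R$ form a compact set.
Their preimages therefore have bounded lag, which is condition (a) of Proposition~\ref{prop:suspension}.
Coboundedness gives (b).
\end{proof}

\begin{corollary}\label{cor:stable}
Suppose $\X$ has no isolated points, and let $\Phi\colon\OO_\X\otimes\K\to\OO_\Y\otimes\K$ be a $^*$-isomorphism with $\Phi(C(\X)\otimes c_0)=C(\Y)\otimes c_0$.
If $\Phi(\M_\X\otimes\K)\subseteq\M_\Y\otimes\K$, then $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent.
\end{corollary}

\begin{proof}
The projection $q=\Phi(1\otimes e_{00})$ is full and lies in $C_0(\Y\times\N)$.
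Apply Theorem~\ref{thm:flow} to the restriction of $\Phi$ to $\OO_\X\otimes e_{00}$.
\end{proof}

When $\Y$ is of finite type, the extra hypothesis is automatic.
We thus recover the result of Matsumoto and Matui~\cite[Corollary~3.8]{MM14} that the stabilized pair determines an infinite irreducible shift of finite type up to flow equivalence.

\begin{remark}
Neither change in Theorem~\ref{thm:flow}(iii) can be dropped.
Theorem~\ref{thm:B} shows that the condition on $\M_\X$ is needed.
The count of characters in Theorem~\ref{thm:A}, with the roles of $\X$ and $\Y$ exchanged, shows that $Q$ cannot always be chosen open.
\end{remark}

\end{document}
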